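\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\ch}{ch}
\newcommand{\ab}[2]{(#1,#2)}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}

\title{On $k$-choosable Graphs That Are Far from $\ab{2k}{2}$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  A graph is $\ab{a}{b}$-choosable if, whenever each vertex is given a
  list of $a$ colours, one can select $b$ colours from each list so that
  adjacent vertices receive disjoint sets. Erd\H{o}s, Rubin and Taylor
  asked whether $\ab{a}{b}$-choosable graphs are always
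  $\ab{am}{bm}$-choosable. Dvo\v{r}\'ak, Hu and Sereni found a
  counterexample, but the known counterexamples leave open whether the
  statement holds asymptotically: the strongest ones, due to Gu and Xu,
  are $k$-choosable and not $\ab{2k+\Omega(\sqrt{k})}{2}$-choosable. In
  this paper, we show that the statement fails by a constant factor.
  There is an $\eps>0$ such that for every large $k$, some $k$-choosable
  graph is not $\ab{\lceil(2+\eps)k\rceil}{2}$-choosable, and a similar
  result holds for every $b$ and every $m\geq2$. We also prove that for
  every integer $k\geq3$ and every finite set $S$ of positive integers,
  there is a graph which is $\ab{km}{m}$-choosable if and only if
  $m\notin S$. So the implications between different multiplicities that
  hold for $k=2$ have no counterpart for any larger $k$.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a \emph{list assignment} on a graph $G$, so that each vertex
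$v$ has a set $L(v)$ of colours. An \emph{$\ab{L}{b}$-colouring} of $G$
is a choice of $b$-element sets $\phi(v)\subseteq L(v)$ such that adjacent
vertices receive disjoint sets; we call $b$ the \emph{multiplicity}. The
graph $G$ is \emph{$\ab{a}{b}$-choosable} if it has an
$\ab{L}{b}$-colouring whenever all lists have size $a$. For $b=1$ we
speak of $L$-colourings and $a$-choosable graphs, and $\ch(G)$ is the
least $a$ for which $G$ is $a$-choosable. These notions go back to
Erd\H{o}s, Rubin and Taylor~\cite{ert}, who asked whether every
$\ab{a}{b}$-choosable graph is $\ab{am}{bm}$-choosable for all $m$. The
affirmative answer became known as the \emph{$\ab{am}{bm}$-conjecture}.

The evidence for the conjecture came from the case $a=2b$. Tuza and
Voigt~\cite{tv} proved it for $\ab{a}{b}=\ab{2}{1}$, and
Voigt~\cite{voigt} showed that for odd $m$, every $\ab{2m}{m}$-choosable
graph is $2$-choosable. Meng, Puleo and Zhu~\cite{mpz} determined the
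$\ab{4}{2}$-choosable graphs among the minimal non-$2$-choosable ones,
and proposed a characterization of all $\ab{4}{2}$-choosable graphs,
which Cranston~\cite{cranston} then proved.

For larger ratios the conjecture is false: Dvo\v{r}\'ak, Hu and
Sereni~\cite{dhs} constructed a $4$-choosable graph that is not
$\ab{8}{2}$-choosable. This raises the question of how badly it can fail.
A convenient measure is Zhu's \emph{strong fractional choice
number}~\cite{zhu}, written $\ch^s_f(G)$, which is the infimum of the
reals $\rho$ such that $G$ is $\ab{a}{b}$-choosable whenever
$a/b\geq\rho$. Put
\[ F(k)=\sup\{\ch^s_f(G) : \text{$G$ is $k$-choosable}\}. \]
The conjecture would give $F(k)=k$, and Xu and Zhu~\cite{xz} asked whether
this weaker statement holds. Recently Gu and Xu~\cite{gx} and,
independently, Hu and Li~\cite{hl} proved that $F(k)>k$ for all $k\geq3$.
Hu and Li showed that $F(k)-k=\Omega(\log k/\log\log k)$ and asked for the
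order of growth of $F(k)-k$. The best lower bound so far is
$\Omega(\sqrt k)$, which comes from the following result.

\begin{theorem}[Gu--Xu~\cite{gx}]
  There is a constant $C>0$ such that for every sufficiently large $k$,
  some $k$-choosable graph is not
  $\ab{2k+\lceil C\sqrt{k}\rceil}{2}$-choosable.
\end{theorem}

All of these results are consistent with the conjecture being true
asymptotically, in the sense that $F(k)=(1+o(1))k$. Our main theorem
shows that it is not.

\begin{theorem}\label{thm:main}
  Let $m\geq2$ and $\eps_m=2^{-23}m^{-2}$. For all positive integers
  $a,b$ with $a/b\geq2^{33}m^3$, there is an $\ab{a}{b}$-choosable graph
  that is not $\ab{\lceil(1+\eps_m)am\rceil}{bm}$-choosable.
\end{theorem}

\begin{corollary}\label{cor:main}
  For every $k\geq2^{36}$, there is a $k$-choosable graph that is not
  $\ab{\lceil(2+2^{-24})k\rceil}{2}$-choosable. In particular,
  $F(k)\geq(1+2^{-25})k$.
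\end{corollary}

We have not tried to optimize the constants. The graphs in
Corollary~\ref{cor:main} have $2^{O(k)}$ vertices, and exponentially many
vertices are necessary (Proposition~\ref{prop:small}). We do not prove a
matching upper bound on $F(k)$.

Our second theorem concerns small ratios. For $b=1$, the conjecture is
now known to fail for all $a\geq3$ and $m\geq2$~\cite{gx,hl}. For general
$b$, the counterexamples of Hu and Li~\cite{hl} require $a$ to be at
least exponential in $b$. We show that at every integer ratio above $2$,
different multiplicities are independent of each other.

\begin{theorem}\label{thm:main2}
  Let $k\geq3$ be an integer and let $S$ be a finite set of positive
  integers. There is a graph which is $\ab{km}{m}$-choosable if and only
  if $m\notin S$.
\end{theorem}

In particular, the conjecture fails for every $m\geq2$ and every pair
$\ab{a}{b}$ such that $a/b$ is an integer greater than $2$. The results
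of~\cite{tv,voigt} show that Theorem~\ref{thm:main2} is false for $k=2$.

The idea behind Theorem~\ref{thm:main} is as follows. Our graph contains
exponentially many \emph{tests}, each asking that two lists be nearly
disjoint or nearly nested. Long lists can satisfy all the tests, but
short lists must violate one, and a violated test saves a linear number
of colours. The constructions in~\cite{gx,hl} also exploit intersection
patterns that only long lists can realize. The difficulty is to make a
single violated test pay for the whole graph. Its saving has to travel
along a chain of exponential length, while the surplus colours that the
long lists have at every vertex must not accumulate along that chain. We
achieve this with links that behave like thresholds, passing on a large
saving without loss and erasing a small one.

In Section~\ref{sec:unequal} we reduce both theorems to statements about
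lists of unequal size, and in Section~\ref{sec:lemmas} we prove some
lemmas on set systems. In Section~\ref{sec:chain} we construct the chain
together with a noncolourable list assignment. In Section~\ref{sec:good}
we show that the chain is choosable, which completes the proof of
Theorem~\ref{thm:main}.

Sections~\ref{sec:gain} and~\ref{sec:single} contain the proof of
Theorem~\ref{thm:main2}, and depend only on Section~\ref{sec:unequal}.
Section~\ref{sec:conj} ends the paper with a conjecture on the growth of
$F(k)$.

\section{Lists of Unequal Size}\label{sec:unequal}

\begin{definition}
  A \emph{size function} on a graph $H$ is a function $f$ from $V(H)$ to
  the positive integers. An \emph{$f$-assignment} is a list assignment
  $L$ with $|L(v)|=f(v)$ for all $v$. We say $H$ is
  \emph{$\ab{f}{b}$-choosable} if it has an $\ab{L}{b}$-colouring for
  every $f$-assignment $L$.
\end{definition}

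The next lemma is a standard device for making all lists equally long.
Versions of it appear in~\cite{dhs,gx,hl}.

\begin{lemma}\label{lem:lift}
  Let $f$ be a size function on $H$ which takes $\nu$ distinct values,
  all at most $k$. Let $d\geq1$ and $t\geq0$ be integers such that $H$ is
  not $\ab{df+t}{d}$-choosable. There is a graph $G$ with at most
  $k+2^{\nu(dk+t)}|V(H)|$ vertices such that
  \begin{enumerate}[(i)]
  \item $G$ is not $\ab{dk+t}{d}$-choosable, and
  \item $G$ is $\ab{bk}{b}$-choosable for every $b$ such that $H$ is
    $\ab{bf}{b}$-choosable.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $L$ be a $(df+t)$-assignment for which $H$ has no
  $\ab{L}{d}$-colouring. Take a clique $z_1,\ldots,z_k$ whose vertices
  all have the same list of $dk+t$ new colours. A colouring $\psi$ of this
  clique with multiplicity $d$ determines a tuple of sets
  $\Omega_j=\psi(z_1)\cup\cdots\cup\psi(z_{k-j})$, where $j$ runs through
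  the values of $f$. At most $2^{\nu(dk+t)}$ tuples arise. For each of
  them, add a copy of $H$ in which each vertex $v$ is joined to
  $z_1,\ldots,z_{k-f(v)}$ and has the list $L(v)\cup\Omega_{f(v)}$. Call
  the resulting graph $G$.

  All lists have size $dk+t$, and no colouring of the clique extends to
  the corresponding copy of $H$. This proves~(i). For~(ii), colour the
  clique first. Each copy of $v$ then has at least $bf(v)$ colours left.
\end{proof}

We write $L(I)=\bigcup_{v\in I}L(v)$ for a set $I$ of vertices, and we
use Hall's theorem in the following form.

\begin{observation}\label{obs:hall}
  A clique has an $\ab{L}{b}$-colouring if and only if $|L(I)|\geq b|I|$
  for every set $I$ of its vertices.
\end{observation}

\section{Technical Lemmas}\label{sec:lemmas}

The set-pair inequality will show that short lists cannot satisfy all of
our tests.

\begin{theorem}[Bollob\'as~\cite{bollobas}]\label{thm:bollobas}
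  Let $R_1,\ldots,R_M$ and $R'_1,\ldots,R'_M$ be sets of size at most
  $n$ such that $R_i\cap R'_j=\emptyset$ if and only if $i=j$. Then
  $M\leq\binom{2n}{n}$.
\end{theorem}

The next two lemmas are the usual packing and covering bounds from coding
theory. Let $\eta$ be the binary entropy function. We use the standard
estimates $\eta(\frac12+x)\geq1-4x^2$ and
$\binom{n}{j}\geq2^{n\eta(j/n)}/(n+1)$, as well as
$\sum_{j\leq\delta n}\binom{n}{j}\leq2^{n\eta(\delta)}$ for
$\delta\leq\frac12$.

\begin{lemma}\label{lem:pack}
  If $n\geq100$, then a set of size $2n$ has a family of at least $2^n$
  subsets of size $n$ in which $|S-S'|>n/100$ for all distinct members
  $S,S'$.
\end{lemma}
\begin{proof}
  Since $\eta(1/100)<1/4$, for each $n$-subset $S$ there are at most
  $2^{n/2}$ subsets $S'$ of size $n$ with $|S-S'|\leq n/100$. Hence a
  maximal family has at least
  $\binom{2n}{n}2^{-n/2}\geq2^{3n/2}/(2n+1)\geq2^n$ members.
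\end{proof}

\begin{lemma}\label{lem:cover}
  Let $h\geq8$ be a multiple of $4$, let $t$ be a positive integer, and
  let $E$ be a set of size $N=ht$. There is a family $\mathcal U$ of at
  most $2N^32^{64t/h}$ subsets of $E$, each of size $N/2$, such that
  every $S\subseteq E$ of size $N/2$ satisfies $|U-S|=N/4-2t$ for some
  $U\in\mathcal U$.
\end{lemma}
\begin{proof}
  For fixed $S$, a uniformly random subset $U$ of size $N/2$ has the
  required property with probability
  \[ p=\binom{N/2}{N/4+2t}^{2}\binom{N}{N/2}^{-1}
     \geq N^{-2}\,2^{N\eta(1/2+4/h)-N}\geq N^{-2}\,2^{-64t/h}. \]
  Choose $\lceil N/p\rceil\leq2N/p$ such subsets independently. They all
  fail for a given $S$ with probability at most $\mathrm e^{-N}$, and
  there are fewer than $2^N$ choices for $S$.
\end{proof}

Finally, a clique with long lists can be coloured so as to almost avoid
exponentially many prescribed sets.

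\begin{lemma}\label{lem:avoid}
  Let $h,s$ be positive integers, and let $X$ be a clique on $hs$
  vertices whose lists have size at least $18h^2s$. If $\mathcal R$ is a
  family of fewer than $2^s$ sets, each of size at most $3hs$, then $X$
  can be coloured from its lists using fewer than $s$ colours of each
  member of $\mathcal R$.
\end{lemma}
\begin{proof}
  Colour the vertices one at a time, choosing uniformly among the unused
  colours of each list. There are always at least $17h^2s$ choices. So for
  $R\in\mathcal R$, whatever the earlier choices were, the next colour
  lies in $R$ with probability at most $3/(17h)$. Hence the probability
  that at least $s$ colours of $R$ are used is at most
  \[ \binom{hs}{s}\left(\frac{3}{17h}\right)^{s}
     \leq\left(\frac{3\mathrm e}{17}\right)^{s}<2^{-s}. \]
  The union bound over $\mathcal R$ completes the proof.
\end{proof}

\section{A Chain of Switches}\label{sec:chain}

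Throughout this section and the next, we fix integers $m\geq2$ and
$s\geq2^{10}m$, and put
\[ h=256m,\qquad r=32h^2,\qquad t=ms,\qquad M=4^{rs}. \]
Short lists will be measured in units of $s$, and long lists in units of
$t$. Let $E$ be a set of $N=ht$ colours, and let $\mathcal U$ be the
family given by Lemma~\ref{lem:cover}. We have $64t/h=s/4$ and
$hs\leq N\leq s^3$. Since $s\geq2^{10}$, it follows that
\begin{equation}\label{eq:few}
  2hs\,|\mathcal U|^2\leq8N^72^{s/2}\leq8s^{21}2^{s/2}<2^s.
\end{equation}

\begin{definition}
  We define a graph $\Gamma$, whose vertices we call \emph{nodes}.
  \begin{itemize}
  \item The \emph{reference nodes} are $A_i$ and $B_i$ for
    $i\in\{1,\ldots,M\}$, and $C_{ij}$ for each ordered pair $(i,j)$ of
    distinct indices. The node $C_{ij}$ is adjacent to $A_i$ and $B_j$.
  \item The pairs $\{A_i,B_i\}$ are the \emph{disjointness tests}. The
    pairs $\{A_i,C_{ij}\}$ and $\{B_j,C_{ij}\}$ are the
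    \emph{containment tests}. Number all the tests $1,\ldots,T$ in any
    order. Put $r_\tau=2r+1$ if $\tau$ is a disjointness test, and
    $r_\tau=r$ if $\tau$ is a containment test.
  \item Each test $\tau$ has a \emph{switch}. This is a triangle
    $W_\tau X_\tau Y_\tau$ of new nodes, each adjacent to both nodes of
    the test. We call $X_\tau$ and $Y_\tau$ \emph{hubs}. We also write
    $Y_0=X_1$ and $X_{T+1}=Y_T$.
  \item For each $\tau\in\{0,\ldots,T\}$ and each
    $(U,U')\in\mathcal U^2$, there is a \emph{link} with label
    $(\tau,U,U')$. This is an edge $PP'$ on two new nodes, with $P$
    adjacent to $Y_\tau$ and $P'$ adjacent to $X_{\tau+1}$.
  \end{itemize}
  Each node $x$ has a \emph{weight} $w(x)$ and a \emph{size} $f(x)$, as
  follows.
  \[
  \begin{array}{c|c|c|c|c|c}
    x & A_i,\ B_i & C_{ij} & W_\tau & X_\tau,\ Y_\tau & P,\ P'\\\hline
    w(x) & 2h & 2h & r_\tau-5h & h & h\\
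    f(x) & r & 13h & r_\tau & r_\tau+h & 2h+1
  \end{array}
  \]
  For a positive integer $j$, let $\Gamma(j)$ be obtained by replacing
  each node $x$ with a clique on $jw(x)$ vertices, and joining two cliques
  completely when their nodes are adjacent. Each clique keeps the name of
  its node, and its vertices inherit the value of $f$.
\end{definition}

Note that $f$ takes six values, all at most $3r$. We first show that at
scale $t$, even one extra unit of colours in every list is not enough.

\begin{lemma}\label{lem:bad}
  There are lists $L(x)$ of size $t(f(x)+1)$ on the nodes of $\Gamma$ for
  which it is impossible to choose sets $\phi(x)\subseteq L(x)$ of size
  $tw(x)$ with adjacent nodes receiving disjoint sets.
\end{lemma}
\begin{proof}
  Let $n=(r+1)t$. Let $\Omega$ and $D$ be sets of $2n$ and $(3h/2+2)t$
  colours respectively, disjoint from each other and from $E$. Since
  $2^n\geq4^{rs}$ and $n/100\geq(13h+1)t$, Lemma~\ref{lem:pack} gives
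  $n$-subsets $S_1,\ldots,S_M$ of $\Omega$ with
  $|S_i-S_j|\geq(13h+1)t$ whenever $i\neq j$. We define the lists as
  follows.
  \begin{itemize}
  \item $L(A_i)=S_i$ and $L(B_i)=\Omega-S_i$, while $L(C_{ij})$ is any
    subset of $S_i-S_j$ of size $(13h+1)t$.
  \item $L(W_\tau)$ is the union of the lists of the two nodes of the
    test $\tau$, and $L(X_\tau)=L(Y_\tau)=L(W_\tau)\cup E$.
  \item In the link labelled $(\tau,U,U')$, we put $L(P)=U\cup D$ and
    $L(P')=U'\cup D$.
  \end{itemize}
  Since $L(C_{ij})\subseteq L(A_i)\cap L(B_j)$, all lists have the
  required sizes. Suppose that $\phi$ exists.

  The two nodes of a test $\tau$ either are adjacent or have disjoint
  lists, so together they use $4ht$ colours of $L(W_\tau)$. The node
  $W_\tau$ uses another $(r_\tau-5h)t$ of these colours, which leaves
  $(h+1)t$. The hubs $X_\tau$ and $Y_\tau$ need $2ht$ colours, so together
  they use at least $(h-1)t$ colours of $E$. Call a hub \emph{heavy} if it
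  uses at least $(h-1)t/2$ colours of $E$. We have shown that every switch
  has a heavy hub.

  In particular, $X_T$ or $X_{T+1}$ is heavy. Let $\tau\geq0$ be least
  such that $X_{\tau+1}$ is heavy. Then $Y_\tau$ is also heavy: if
  $\tau=0$ then $Y_\tau=X_1$, and otherwise $X_\tau$ is not heavy.

  Choose $S\subseteq E$ of size $ht/2$ with $|S-\phi(Y_\tau)|\leq t/2$,
  and then choose $U\in\mathcal U$ with $|U-S|=ht/4-2t$. Now
  $|U-\phi(Y_\tau)|\leq ht/4-3t/2$. In the same way we find
  $U'\in\mathcal U$ with $|U'-\phi(X_{\tau+1})|\leq ht/4-3t/2$. The number
  of colours available to the link labelled $(\tau,U,U')$ is therefore at
  most
  \[ |D|+2\left(\frac{ht}{4}-\frac{3t}{2}\right)=(2h-1)t. \]
  Its two nodes need $2ht$ colours, a contradiction.
\end{proof}

\section{Choosability of the Chain}\label{sec:good}

In this section, we show that $\Gamma(s)$ is $\ab{sf}{1}$-choosable. Fix
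an $sf$-assignment $L$ on $\Gamma(s)$; vertices of the same clique may
have different lists. All colourings are $L$-colourings, with one colour
at each vertex. Put $\gamma=hs$. Each reference clique has $2\gamma$
vertices, each hub and each side of a link has $\gamma$ vertices, and
$W_\tau$ has $r_\tau s-5\gamma$ vertices.

\begin{definition}
  A test $\tau$ is \emph{violated} if the $4\gamma$ vertices of its two
  reference cliques have a colouring $\psi$ with the following property:
  for every set $J$ of $2\gamma$ colours, the clique $W_\tau$ has a
  colouring that avoids $J$ and all colours used by $\psi$.
\end{definition}

Greedy colouring allows us to colour one hub of a switch before
$W_\tau$. At a violated test, we can afford to colour both hubs first.

\begin{lemma}\label{lem:violated}
  Some test is violated.
\end{lemma}
\begin{proof}
  Suppose not. The lists of reference vertices have size at least
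  $13\gamma$, so any partial colouring of the $4\gamma$ vertices of a test
  extends to all of them.

  First we consider a containment test $\tau$. Let $\psi$ be a colouring
  of its vertices, and let $\Psi$ be the set of $4\gamma$ colours used. By
  Observation~\ref{obs:hall}, there are a set $J$ of $2\gamma$ colours and
  a nonempty set $I_\psi\subseteq W_\tau$ such that
  \[ |L(I_\psi)-(\Psi\cup J)|<|I_\psi|\leq rs-5\gamma. \]
  The lists on $W_\tau$ have size $rs$, so this implies
  \[ |I_\psi|>rs-6\gamma,\qquad |L(I_\psi)|<rs+\gamma,\qquad
     |\Psi-L(v)|<\gamma\quad\text{for all $v\in I_\psi$}. \]
  Fix one colouring $\psi_0$ and let $Q_\tau=L(I_{\psi_0})$. Each set
  $I_\psi$ contains more than half of $W_\tau$, so it meets $I_{\psi_0}$.
  Hence \emph{every} colouring $\psi$ uses fewer than $\gamma$ colours
  outside $Q_\tau$.

  Call a vertex $v$ of the test \emph{typical for $\tau$} if
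  $|L(v)-Q_\tau|<\gamma$. Fewer than $\gamma$ vertices of the test are not
  typical, since otherwise we could give $\gamma$ of them distinct colours
  outside $Q_\tau$. If $v$ is typical and $|L(v)|=rs$, then
  $|Q_\tau-L(v)|<2\gamma$. Consequently,
  \begin{equation}\label{eq:close}
    |L(v')-L(v)|<3\gamma\quad
    \text{if $v,v'$ are typical for $\tau$ and $|L(v)|=rs$.}
  \end{equation}

  Next we consider the disjointness tests. For each $i$, fix a containment
  test involving $A_i$, and let $A_i^*$ be the set of vertices of $A_i$
  that are typical for it. Define $B_i^*$ likewise. Both sets have more
  than $\gamma$ vertices. We claim that there are $x_i\in A_i^*$ and
  $y_i\in B_i^*$ with
  \begin{equation}\label{eq:diag}
    |L(x_i)\cap L(y_i)|<\gamma.
  \end{equation}
  If not, take $\gamma$ disjoint pairs, each with one vertex in $A_i^*$
  and one in $B_i^*$, and give each pair a common colour, using distinct
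  colours for distinct pairs. This extends to a colouring of $A_i\cup B_i$
  with at most $3\gamma$ colours. Let $\tau$ be the test $\{A_i,B_i\}$.
  After deleting these colours and any $2\gamma$ others, each vertex of
  $W_\tau$ still has $|W_\tau|$ colours. So $\tau$ is violated, a
  contradiction.

  Now let $i\neq j$. Some vertex $z\in C_{ij}$ is typical for both tests
  involving $C_{ij}$, and some vertex $x\in A_i^*$ is typical for the test
  $\{A_i,C_{ij}\}$. Two applications of~\eqref{eq:close} give
  \[ |L(z)-L(x_i)|\leq|L(z)-L(x)|+|L(x)-L(x_i)|<6\gamma. \]
  Similarly $|L(z)-L(y_j)|<6\gamma$. Since $|L(z)|=13\gamma$, we obtain
  \begin{equation}\label{eq:offdiag}
    |L(x_i)\cap L(y_j)|>\gamma.
  \end{equation}
  By~\eqref{eq:diag} and~\eqref{eq:offdiag}, the sets $R_i=L(x_i)-L(y_i)$
  and $R'_i=L(y_i)$ satisfy the hypothesis of Theorem~\ref{thm:bollobas}
  with $n=rs$. Hence $M\leq\binom{2rs}{rs}<4^{rs}$, contradicting the
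  choice of $M$.
\end{proof}

\begin{lemma}\label{lem:good}
  The graph $\Gamma(s)$ has an $L$-colouring.
\end{lemma}
\begin{proof}
  Let $\sigma$ be a violated test, and let $\psi$ be a colouring that
  witnesses this. Call the hubs $X_1,\ldots,X_\sigma$ and
  $Y_\sigma,\ldots,Y_T$ \emph{early}. The switch of $\sigma$ has two early
  hubs, every other switch has one, and every link is joined to an early
  hub. We colour the graph in five steps.
  \begin{enumerate}[(1)]
  \item Colour the two cliques of $\sigma$ by $\psi$. Then colour the
    remaining cliques $A_i$ and $B_i$, followed by the remaining cliques
    $C_{ij}$. This can be done greedily, since each vertex has fewer than
    $6\gamma$ coloured neighbours when we reach it.
  \item Colour the early hubs one at a time. When we reach a hub, it has
    at most $5\gamma$ coloured neighbours, so each of its vertices has at
    least $(r-4h)s\geq18h^2s$ colours left. By~\eqref{eq:few}, fewer than
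    $2^s$ link vertices are joined to the hub, and their lists have size
    at most $3hs$. By Lemma~\ref{lem:avoid}, we can colour the hub so that
    each of these link vertices loses fewer than $s$ colours.
  \item Colour the cliques $W_\tau$. For $\tau=\sigma$, this is possible
    by the choice of $\psi$. For $\tau\neq\sigma$, the clique has
    $5\gamma$ coloured neighbours, so each vertex has at least $|W_\tau|$
    colours left.
  \item Colour the remaining hubs. Such a hub in the switch of $\tau$ has
    $r_\tau s$ coloured neighbours, so each of its $\gamma$ vertices has
    at least $\gamma$ colours left.
  \item Colour the links. Every link vertex has at least $\gamma$ colours
    left. Moreover, each link has a side joined to an early hub, and the
    vertices on that side have more than $2\gamma$ colours left. Colour
    the link greedily, taking that side last.\qedhere
  \end{enumerate}
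\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Recall that $r=2^{21}m^2$. Let $k=\lfloor a/b\rfloor$,
  $u=\lfloor a/(3rb)\rfloor$ and $s=ub$. Since $a/b\geq2^{12}mr$, we have
  $s\geq u\geq2^{10}m$. Construct $\Gamma$ for these values of $m$ and
  $s$, and let $H=\Gamma(u)$, with the size function $f'=uf$. Note that
  $f'\leq3ru\leq k$.

  Replacing each vertex of $H$ with a clique of $b$ vertices, all with the
  list of that vertex, produces $\Gamma(s)$. So Lemma~\ref{lem:good} shows
  that $H$ is $\ab{bf'}{b}$-choosable. On the other hand, give each vertex
  of $H$ the list that its node has in Lemma~\ref{lem:bad}. Since $t=bmu$,
  this is a $(bmf'+t)$-assignment, and a colouring with multiplicity $bm$
  would use exactly $tw(x)$ colours on the clique of each node $x$. Hence
  $H$ is not $\ab{bmf'+t}{bm}$-choosable.

  By Lemma~\ref{lem:lift}, there is a graph $G$ that is
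  $\ab{bk}{b}$-choosable, and thus $\ab{a}{b}$-choosable, but is not
  $\ab{(k+u)bm}{bm}$-choosable. Finally,
  \[ k+u\geq\frac ab+\frac{a}{3rb}-2
     \geq\left(1+\frac1{4r}\right)\frac ab=(1+\eps_m)\frac ab.\qedhere \]
\end{proof}

Corollary~\ref{cor:main} is the case $b=1$, $m=2$. In this case $H$ has
$2^{O(k)}$ vertices, and by Lemma~\ref{lem:lift}, so does $G$.

\section{Paths and Gain}\label{sec:gain}

We now turn to Theorem~\ref{thm:main2}, and we discard the notation of
the previous two sections. From here on, size functions take values in
$\{1,2,3\}$. In this section $m$ is any positive integer, and all
colourings have multiplicity $m$.

\begin{definition}
  Let $H$ be a graph with a list assignment and with distinguished
  vertices $o_1,\ldots,o_n$, called \emph{outputs}. Let
  $g_1,\ldots,g_n\in\{0,\ldots,m\}$. The outputs have \emph{gains}
  $g_1,\ldots,g_n$ if there are colour sets $B_i$ with $|B_i|\leq m-g_i$
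  such that the following holds. Whenever $S_1,\ldots,S_n$ are $m$-sets
  with $S_i\cap B_i=\emptyset$ for all $i$, there is a colouring $\phi$ of
  $H$ with $\phi(o_i)\cap S_i=\emptyset$ for all $i$. We say that $B_i$ is
  \emph{reserved} for $o_i$.
\end{definition}

\begin{lemma}\label{lem:small}
  \leavevmode
  \begin{enumerate}[(a)]
  \item If $H$ is an edge $xy$ with $|L(x)|\geq m+g$ and $|L(y)|\geq2m$,
    where $0\leq g\leq m$, then the output $y$ has gain $g$.
  \item If $H$ is a triangle $xyz$ with $|L(x)|=|L(y)|=2m$, $|L(z)|=3m$
    and $L(x)\neq L(y)$, then the output $z$ has gain $1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For~(a), we may assume $|L(x)|=m+g$, and we reserve $m-g$ colours of
  $L(y)-L(x)$. For~(b), let $R=L(x)\cup L(y)$, and reserve
  $\max\{0,3m-|R|\}\leq m-1$ colours of $L(z)-R$. In both cases, the
  condition of Observation~\ref{obs:hall} holds after any $m$ unreserved
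  colours are deleted from the list of the output.
\end{proof}

Gains can be added up along a path, in a manner similar to the
calculation of damage in~\cite{mpz}.

\begin{definition}
  A \emph{collector} on the outputs $o_1,\ldots,o_n$ is a new path
  \[ p_0\,q_1\,p_1\,q_2\cdots p_n\,q_{n+1}\,p_{n+1}, \]
  together with the edges $p_io_i$ for $1\leq i\leq n$. We put
  $f(p_0)=f(p_{n+1})=1$, $f(p_i)=3$ for $1\leq i\leq n$, and $f(q_i)=2$
  for all $i$.
\end{definition}

\begin{lemma}\label{lem:collector}
  Let $H$ be a graph with a list assignment, and add a collector on its
  outputs $o_1,\ldots,o_n$.
  \begin{enumerate}[(a)]
  \item If the outputs have gains summing to at least $m$, then the whole
    graph has a colouring for every $mf$-assignment on the collector.
  \item For every $m$-set $C$, there is an $mf$-assignment on the
    collector such that every colouring $\phi$ of the whole graph
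    satisfies $\sum_{i=1}^n|C-\phi(o_i)|\geq m$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) For $1\leq i\leq n$, delete from $L(p_i)$ the colours reserved for
  $o_i$, so that now $|L(p_i)|\geq2m+g_i$. It suffices to colour the path.
  We claim that for $0\leq i\leq n$, there is a set $R_i\subseteq L(p_i)$
  of size $m+\min\{m,g_1+\cdots+g_i\}$ such that every colouring of $p_i$
  from $R_i$ extends to the subpath from $p_0$ to $p_i$. Take
  $R_0=L(p_0)$. Given $R_{i-1}$, apply Lemma~\ref{lem:small}(a) to the
  edge $p_{i-1}q_i$ with the lists $R_{i-1}$ and $L(q_i)$. At most
  $2m-|R_{i-1}|$ colours are reserved for $q_i$, so $L(p_i)$ has at least
  $|R_{i-1}|+g_i$ other colours, and we choose $R_i$ among them. This
  proves the claim. Since $|R_n|=2m$, we can colour $p_{n+1}$, then
  $q_{n+1}$, and then $p_n$ from $R_n$, and extend to the whole path.

  (b) Let $E,E'$ be $m$-sets disjoint from each other and from $C$. Put
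  $L(p_0)=E$, $L(p_{n+1})=E'$, $L(q_i)=E\cup E'$ for all $i$, and
  $L(p_i)=C\cup E\cup E'$ for $1\leq i\leq n$. Given $\phi$, let
  $e_i=|\phi(p_i)\cap E|$, so that $e_0=m$. The vertex $q_i$ uses at most
  $m-e_{i-1}$ colours of $E$, and hence at least $e_{i-1}$ colours of
  $E'$. For $i=n+1$, this gives $e_n=0$. For $1\leq i\leq n$, it shows
  that $p_i$ uses at most $m-e_{i-1}$ colours of $E'$. Since $p_i$ uses at
  most $|C-\phi(o_i)|$ colours of $C$, we get
  $e_i\geq e_{i-1}-|C-\phi(o_i)|$. Summing over $i$ gives the result.
\end{proof}

We also need to merge forced colours from several vertices. Triangles
with list sizes in the proportion $3:2:3$ were used in~\cite{dhs} to pass
on forced colours; we allow two such triangles to share an edge.

\begin{definition}
  A \emph{gate} has one or two existing vertices as its \emph{inputs}. It
  consists of a new edge $yz$ and, for the $i$th input, a new vertex $x_i$
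  adjacent to $y$, to $z$, and to that input. We put $f(y)=2$ and
  $f(x_i)=f(z)=3$, and we call $z$ the \emph{tip} of the gate.
\end{definition}

\begin{lemma}\label{lem:gate}
  \leavevmode
  \begin{enumerate}[(a)]
  \item For every $mf$-assignment on a gate, every colouring of the inputs
    extends to the gate.
  \item For every $mf$-assignment on a gate with one input, there is an
    $m$-set $B$ such that every colouring of the input extends to the gate
    with the tip receiving $B$.
  \item For every $m$-set $C$, there is an $mf$-assignment on a gate such
    that in every colouring, each colour of $C$ used on an input is also
    used on the tip.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) It suffices to treat two inputs. Let $R_i$ be a set of $2m$ colours
  still available at $x_i$. If $|L(y)-L(z)|\geq m$, colour $y$ from
  $L(y)-L(z)$, and then colour $x_1,x_2,z$ greedily. Otherwise, choose a
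  $3m$-set $Q$ with $L(y)\subseteq Q\subseteq L(y)\cup L(z)$. Each of
  $L(y)$ and $L(z)$ misses at most $m$ colours of $Q$. Since
  $|Q-R_i|\geq m$, there is a $2m$-set $Q'\subseteq Q$ with
  $|Q'-R_i|\geq m$ for both $i$. By Observation~\ref{obs:hall}, the edge
  $yz$ can be coloured within $Q'$. This leaves at least $m$ colours in
  each $R_i$.

  (b) Choose an $m$-set $B\subseteq L(z)-L(y)$ and assign it to $z$. Then
  colour $x_1$ and $y$ greedily, in this order.

  (c) Let $L(y)$ be a $2m$-set disjoint from $C$, and let
  $L(x_i)=L(z)=L(y)\cup C$. The triangle $x_iyz$ uses all $3m$ of these
  colours. So a colour of $C$ that is unavailable at $x_i$ is used on $z$.
\end{proof}

\section{Graphs Failing at a Single Multiplicity}\label{sec:single}

Fix a positive integer $d$. We first build a graph whose outputs have
total gain at least $1$ at every multiplicity, but which at multiplicity
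$d$ can be made to save only one colour.

\begin{definition}
  A \emph{cell} is constructed as follows.
  \begin{itemize}
  \item Start with a path $v_1v_2v_3v_4$, with $f(v_i)=2$.
  \item For $i\in\{1,2,3\}$, add a vertex $w_i$ adjacent to $v_i$ and
    $v_{i+1}$, with $f(w_i)=3$. Add a gate with the single input $w_i$,
    and call its tip $o_i$.
  \item For $j\in\{1,2\}$, add $d\binom{2d+1}{d+1}$ \emph{probes of type
    $j$}. Such a probe is a new edge $uu'$, with $f(u)=3$ and $f(u')=2$,
    where $u$ is adjacent to $v_j$ and $v_{j+2}$.
  \item List the vertices $u'$ of all probes as $u'_1,u'_2,\ldots$. Add a
    gate with inputs $u'_1$ and $u'_2$. For each further $u'_i$, add a
    gate whose inputs are $u'_i$ and the tip of the previous gate. Finally
    add a gate whose only input is the tip of the previous gate, and call
    its tip $o_4$.
  \end{itemize}
  The outputs of the cell are $o_1,\ldots,o_4$.
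\end{definition}

\begin{lemma}\label{lem:cellgood}
  For every multiplicity $m$ and every $mf$-assignment $L$ on a cell, the
  outputs have gains summing to at least $1$.
\end{lemma}
\begin{proof}
  First suppose $L(v_i)\neq L(v_{i+1})$ for some $i$. Applied to the
  triangle $v_iv_{i+1}w_i$, Lemma~\ref{lem:small}(b) reserves a set $B_0$
  of at most $m-1$ colours for $w_i$. In the gate with input $w_i$, the
  set $L(x_1)-B_0$ has more than $2m$ colours, so we may replace $L(x_1)$
  by a $2m$-subset of $L(x_1)-B_0$ that differs from $L(y)$. Applied to
  this gate, Lemma~\ref{lem:small}(b) now reserves a set $B_i$ of at most
  $m-1$ colours for $o_i$. For each other output $o_j$, reserve the set
  $B_j$ given by Lemma~\ref{lem:gate}(b).

  Let $S_1,\ldots,S_4$ be $m$-sets disjoint from $B_1,\ldots,B_4$
  respectively. Colour the gate with input $w_i$ so that $o_i$ avoids
  $S_i$. Its vertex $x_1$ avoids $B_0$, so the colouring extends to the
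  triangle $v_iv_{i+1}w_i$. Greedily colour the rest of the path, working
  outwards, then the other vertices $w_j$, and then each probe in the
  order $u,u'$. Colour the gates with two inputs in order of construction,
  using Lemma~\ref{lem:gate}(a). Finally, colour the three remaining gates
  so that $o_j$ receives $B_j$. Thus $o_i$ has gain $1$ and the other
  outputs have gain $0$.

  Now suppose that the four lists on the path are equal. Reserve nothing
  for $o_4$, and reserve the sets given by Lemma~\ref{lem:gate}(b) for
  $o_1,o_2,o_3$. Colour the path so that $\phi(v_1)=\phi(v_3)$ and
  $\phi(v_2)=\phi(v_4)$. Then colour $w_1,w_2,w_3$ and their gates, giving
  $o_1,o_2,o_3$ their reserved sets. Colour the remaining gates greedily
  in reverse order of construction, starting with $o_4$ and avoiding
  $S_4$ there. Within each gate, colour $z$, then $y$, then the vertices
  $x_i$. Finally, colour each probe in the order $u',u$. At least $m$
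  colours are left for $u$, because $v_j$ and $v_{j+2}$ have the same
  colours. Thus $o_4$ has gain $m$ and the other outputs have gain $0$.
\end{proof}

\begin{lemma}\label{lem:cellbad}
  For every $d$-set $C$, there is a $df$-assignment $L$ on a cell such
  that every $\ab{L}{d}$-colouring $\phi$ satisfies
  $\sum_{i=1}^4|C-\phi(o_i)|\leq1$.
\end{lemma}
\begin{proof}
  Let $\Omega$ and $D$ be sets of $2d+1$ and $2d-1$ colours respectively,
  disjoint from each other and from $C$. Let $\alpha,\beta\in\Omega$ be
  distinct, and put
  \[ L(v_1)=L(v_2)=\Omega-\{\beta\},\quad
     L(v_3)=L(v_4)=\Omega-\{\alpha\},\quad L(w_i)=L(v_i)\cup C. \]
  Label the probes of each type bijectively by the pairs $(U,c)$, where
  $U$ is a $(d+1)$-subset of $\Omega$ and $c\in C$. In a probe labelled
  $(U,c)$, put $L(u)=U\cup D$ and $L(u')=D\cup\{c\}$. Give all gates the
  lists from Lemma~\ref{lem:gate}(c).

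  Let $\phi$ be an $\ab{L}{d}$-colouring. We have
  $\phi(w_1)=\phi(w_3)=C$. Since $v_2$ and $v_3$ use all but one colour of
  $\Omega$, we also have $|C-\phi(w_2)|\leq1$. By
  Lemma~\ref{lem:gate}(c), it follows that
  $\sum_{i=1}^3|C-\phi(o_i)|\leq1$.

  The colour $\alpha$ is used on $v_j$ for some $j\in\{1,2\}$, and it is
  not in $L(v_{j+2})$. So $U=\phi(v_{j+2})\cup\{\alpha\}$ has size $d+1$.
  For each $c\in C$, the probe of type $j$ labelled $(U,c)$ has
  $\phi(u)\subseteq D$, which forces $c\in\phi(u')$. By
  Lemma~\ref{lem:gate}(c), all these colours are passed on to $o_4$.
  Hence $\phi(o_4)=C$.
\end{proof}

A collector on $d-1$ cells is therefore colourable at all multiplicities
below $d$, and fails at multiplicity $d$. To handle the multiplicities
above $d$, we attach many such graphs to a common set of vertices. There
will be enough copies to anticipate every colouring of these vertices at
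multiplicity $d$, but too few to do so at any larger multiplicity.

Let $\pi_m=\binom{2m}{m}/\binom{3m}{m}$, and observe that
\begin{equation}\label{eq:pi}
  \frac{\pi_{m+1}}{\pi_m}=\frac{4(2m+1)^2}{3(3m+1)(3m+2)}\leq\frac23.
\end{equation}
Choose an integer $\ell$ so large that
\begin{equation}\label{eq:ell}
  4d\ell\,(\mathrm e\ell)^{d+1}(2/3)^{\ell}<1,
\end{equation}
and put $N=\lceil3d\ell\,\pi_d^{-\ell}\rceil\leq4d\ell\,\pi_d^{-\ell}$.

\begin{definition}
  The graph $H_d$ consists of independent vertices $a_1,\ldots,a_\ell$,
  with $f(a_j)=3$, and $N$ disjoint \emph{branches}. Each branch consists
  of
  \begin{itemize}
  \item $d-1$ disjoint cells,
  \item for each $j\in\{1,\ldots,\ell\}$, an edge $b_jb'_j$ with both ends
    adjacent to $a_j$, where $f(b_j)=2$ and $f(b'_j)=3$, and
  \item one collector on the outputs of these cells together with
    $b'_1,\ldots,b'_\ell$.
  \end{itemize}
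\end{definition}

\begin{lemma}\label{lem:single}
  The graph $H_d$ is $\ab{mf}{m}$-choosable if and only if $m\neq d$.
\end{lemma}
\begin{proof}
  First let $m\neq d$, and let $L$ be an $mf$-assignment. Colour the
  vertices $a_j$ with independent, uniformly random $m$-subsets
  $\phi(a_j)$ of their lists, and delete these colours from the lists of
  their neighbours. Consider one branch. For each $j$, fix in advance an
  $m$-set $Q_j\subseteq L(a_j)-L(b_j)$, and let $g_j=|\phi(a_j)\cap Q_j|$.
  At least $m+g_j$ colours are left at $b_j$, and at least $2m$ at $b'_j$.
  So $b'_j$ has gain $g_j$, by Lemma~\ref{lem:small}(a). The cells and the
  edges $b_jb'_j$ are the components of the branch without its collector,
  so their gains can be realized simultaneously. By
  Lemmas~\ref{lem:cellgood} and~\ref{lem:collector}(a), the colouring
  extends to the branch provided that
  \[ (d-1)+g_1+\cdots+g_\ell\geq m. \]
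  This always holds when $m<d$.

  Suppose $m>d$. We have
  $\Pr(g_j=i)=\binom mi\binom{2m}{m-i}/\binom{3m}{m}\leq\binom mi\pi_m$,
  so $\ell^{-g_j}$ has expectation at most $\pi_m(1+1/\ell)^m$. By
  independence and Markov's inequality,
  \[ \Pr(g_1+\cdots+g_\ell<m)
     \leq\ell^m\pi_m^\ell(1+1/\ell)^{m\ell}
     \leq(\mathrm e\ell)^m\pi_m^\ell. \]
  Since $m\leq(d+1)(m-d)$, it follows from~\eqref{eq:pi}
  and~\eqref{eq:ell} that the probability of failure in some branch is at
  most
  \[ N(\mathrm e\ell)^m\pi_m^\ell
     \leq4d\ell\,(\mathrm e\ell)^m(2/3)^{\ell(m-d)}
     \leq\left(4d\ell\,(\mathrm e\ell)^{d+1}(2/3)^\ell\right)^{m-d}<1. \]
  Hence $H_d$ has an $\ab{L}{m}$-colouring.

  Now let $m=d$. Let $C$ and $\Lambda$ be disjoint sets of $d$ and $3d$
  colours respectively, and put $L(a_j)=\Lambda$ for all $j$. Give the
  cells and the collectors the lists from Lemmas~\ref{lem:cellbad}
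  and~\ref{lem:collector}(b). Independently for each branch and each $j$,
  let $L(b_j)$ be a uniformly random $2d$-subset of $\Lambda$, and let
  $L(b'_j)=L(b_j)\cup C$. Say that a branch \emph{covers} a colouring
  $\phi$ of $a_1,\ldots,a_\ell$ if $\phi(a_j)\subseteq L(b_j)$ for all
  $j$. A given branch covers a given colouring with probability
  $\pi_d^\ell$, so the probability that no branch covers it is at most
  $\mathrm e^{-3d\ell}$. There are fewer than $2^{3d\ell}$ colourings, so
  we can fix the lists in such a way that all of them are covered.

  Suppose $\phi$ is an $\ab{L}{d}$-colouring of $H_d$, and consider a
  branch that covers its restriction to $a_1,\ldots,a_\ell$. There we have
  $\phi(a_j)\cup\phi(b_j)=L(b_j)$, and so $\phi(b'_j)=C$, for all $j$. By
  Lemma~\ref{lem:cellbad}, the sum of $|C-\phi(o)|$ over all outputs $o$
  of this branch is at most $d-1$. This contradicts
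  Lemma~\ref{lem:collector}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
  For $d\in S$, apply Lemma~\ref{lem:lift} to $H_d$ with $t=0$. By
  Lemma~\ref{lem:single}, the resulting graph $G_d$ is
  $\ab{km}{m}$-choosable if and only if $m\neq d$. The disjoint union of
  $K_k$ and the graphs $G_d$, for $d\in S$, has the required property.
\end{proof}

\section{The Growth of $F(k)$: A Conjecture}\label{sec:conj}

The graphs in Corollary~\ref{cor:main} are very large. A standard random
partition of the colours shows that this is unavoidable.

\begin{proposition}\label{prop:small}
  Let $0<\eps\leq1$. If $G$ is $k$-choosable and
  $m|V(G)|<\mathrm e^{\eps^2k/4}$, then $G$ is
  $\ab{\lceil(1+\eps)km\rceil}{m}$-choosable.
\end{proposition}
\begin{proof}
  Place each colour in one of $m$ classes, independently and uniformly.
  The number of colours of a given list in a given class has mean
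  $\mu\geq(1+\eps)k$. By Chernoff's inequality, it is less than $k$ with
  probability at most $\exp(-(\mu-k)^2/(2\mu))\leq\mathrm e^{-\eps^2k/4}$.
  So for some partition, every list has at least $k$ colours in every
  class. Colour $G$ once from each class.
\end{proof}

Thus, for fixed $m$ and $b=1$, the $\ab{am}{bm}$-conjecture is
asymptotically true for graphs with $2^{o(k)}$ vertices, while for graphs
with $2^{O(k)}$ vertices it fails by a constant factor. Our switches
depend on cliques whose lists are barely long enough, and they impose no
constraint once the lists are a large constant factor longer. We expect
that a constant factor is the whole truth.

\begin{conjecture}\label{conj:linear}
  There is a constant $C$ such that every $k$-choosable graph is
  $\ab{\lceil Ckm\rceil}{m}$-choosable for all $m$.
\end{conjecture}

Together with Corollary~\ref{cor:main}, Conjecture~\ref{conj:linear}
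would give $F(k)-k=\Theta(k)$, answering the question of Hu and Li on its
order of growth.

As for the original question of Erd\H{o}s, Rubin and Taylor, our theorems
give a negative answer for $m\geq2$ whenever $a/b$ is an integer greater
than $2$ or $a/b\geq2^{33}m^3$. They do not cover the smaller
non-integer ratios above $2$. Nor do they cover the case $a=2b$ with $b$
even, where the graphs are bipartite and the cliques and triangles used
here are unavailable.

\end{document}
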